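# Switching Diffusion with Arbitrary Diffusivities: from Uniform Large Deviations to the Breakdown of the Free Cumulant Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian particle whose diffusion coefficient is redrawn at rate $r$ from a distribution $W(D)$. Its large deviations are known for bounded $W$, in the limit $t\to\infty$ at fixed $x/t$. We prove that a single formula, built from the $R$-transforms of the truncations of $W$, gives the position density for every $W$, every $x$ and every $t$, up to a factor between $1/32$ and $4(1+rt)^2$. Neither power of $1+rt$ can be improved. For unbounded $W$ the usual rate function vanishes, and we determine what replaces it whenever all moments are finite. For tails $\exp[-(D/D_0)^\alpha]$, including exponential and gamma distributions, there is a first-order transition at $x_c\propto t^{(2\alpha+1)/(2\alpha+2)}$ and a second-order transition at $x_s\propto t^{1+1/(2\alpha)}$. Below $x_c$, the first $\lfloor\alpha\rfloor+1$ free cumulants give the density with vanishing relative error. Above $x_c$, every truncation of the free cumulant expansion fails.

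---

*Introduction.* Tracers in heterogeneous media often combine a linear mean squared displacement with non-Gaussian tails. A common explanation is a fluctuating diffusion coefficient, and its distribution is frequently modeled by an exponential or a gamma law [1,2]. Switching diffusion is one of the simplest models of this kind. The particle starts at the origin and moves as a Brownian motion with diffusion coefficient $D(t)$. The initial value of $D(t)$ is drawn from $W(D)$, and an independent new value is drawn at each event of a Poisson process of rate $r$. We call the intervals between switches *runs*, and write $p_r(x,t)$ for the density of the position.

Guéneau, Majumdar and Schehr [3] found that the long-time cumulants of the position are proportional to the free cumulants $\kappa_j$ of $W$. For $W$ supported on $[0,D_{\max}]$, they obtained $p_r(x,t)\approx e^{-tI(x/t)}$, expressed $I$ through the $R$-transform of $W$, and classified its singularities for a power-law edge. Together with Schorlepp [4], they recently obtained the prefactors and the structure of the conditioned trajectories, using a mapping to run-and-tumble motion [5]. That work also assumes a bounded support with a power-law edge, and a fixed ratio $x/t$.

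These large deviation results exclude the exponential and gamma laws. For unbounded $W$, Ref. [3] provides the moments, the cumulants and the Fourier transform, but not the tails. The free cumulant series then has zero radius of convergence [6], so it is not clear which displacements it describes.

In this Letter we remove the restrictions on $W$, $x$ and $t$. Throughout, $W$ is any probability distribution on $D>0$, possibly with atoms.

*Summary of the main results.* For $0<u<1$, let $M_u=\inf\{M:\mathrm{Prob}(D\le M)\ge u\}$ be the quantile of $W$. Let $W_u$ be the law of $M_v$ with $v$ uniform on $(0,u)$. This truncation keeps the slowest fraction $u$ of the diffusivities. Its $R$-transform $R_u$ is defined by

$$
g_u\big(R_u(w)+1/w\big)=uw,\qquad g_u(\zeta)=\int_0^u\frac{dv}{\zeta-M_v}\quad(\zeta\ge M_u), \tag{1}
$$

where $g_u(M_u)$ may be infinite. Set

$$
\Psi_u(q)=\begin{cases}q^2R_u\!\left(\frac{q^2}{ru}\right)-r(1-u), & q^2<r\,g_u(M_u),\\[1mm] M_uq^2-r, & \text{otherwise},\end{cases}
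\qquad I_u(y)=\max_q\,[qy-\Psi_u(q)]. \tag{2}
$$

Apart from the shift $r(1-u)$, these are the functions of Ref. [3] for the bounded law $W_u$ and the rate $ru$.

**Result 1.** *For every $W$, every $r,t>0$ and every $x$,*

$$
\frac1{32}\,\mathcal P(x,t)\le p_r(x,t)\le4(1+rt)^2\,\mathcal P(x,t),\qquad
\mathcal P(x,t)=\int_0^1du\,\frac{e^{-tI_u(x/t)}}{\sqrt{4\pi M_ut}}. \tag{3}
$$

*The powers $0$ and $2$ of $1+rt$ are optimal.*

Thus $\ln p_r$ is known to within $O(\ln(2+rt))$, uniformly in $x$ and $W$. (At $x=0$, both $p_r$ and $\mathcal P$ may be infinite.) For $rt\to0$, $\mathcal P$ reduces to the Gaussian propagator averaged over $W$. For $t\to\infty$ at fixed $y=x/t\ne0$, Eq. (3) gives the rate function of Ref. [3] for every bounded $W$, whatever its edge. For every unbounded $W$ it gives $I(y)=0$. The bounded theory therefore cannot be extended by setting $D_{\max}=\infty$.

The next result gives the correct extension. We write $\mu=\langle D\rangle$ and $\chi(M)=-\ln\mathrm{Prob}(D\ge M)$, and fix units of length and time.

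**Result 2.** *Let $W$ be unbounded, with all moments finite, and define*

$$
S(x,t)=\inf_{M>0,\ 0\le\tau\le t}\left[\chi(M)+r\tau+\frac{x^2}{4(\mu t+M\tau)}\right]. \tag{4}
$$

*For each $\epsilon>0$ there is a constant $C=C(\epsilon,W,r)$ such that, for all $|x|\ge1$ and $t\ge1$,*

$$
|\ln p_r(x,t)+S(x,t)|\le\epsilon\,S(x,t)+2\ln t+C. \tag{5}
$$

The action $S$ is the cost of one run of diffusivity $M$ and duration $\tau$ on a Gaussian background. No regularity of the tail of $W$ is needed.

For explicit formulas, we now assume

$$
\chi(M)\sim\chi_0(M):=(M/D_0)^\alpha\quad(M\to\infty),\qquad\alpha>0, \tag{6}
$$

where $\sim$ means that the ratio tends to one. All gamma laws have $\alpha=1$. With $\gamma=\alpha/(\alpha+1)$, define

$$
x_c=2(1+\alpha)\sqrt{\mu t}\left(\frac{\mu rt}{\alpha^2D_0}\right)^{\gamma/2},\qquad
x_s=2t\sqrt{rD_0}\left(\frac{rt}\alpha\right)^{1/(2\alpha)}. \tag{7}
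$$

**Result 3.** *Assume (6) and let $t\to\infty$. For fixed $\xi=|x|/x_c>0$,*

$$
-\ln p_r(x,t)\sim\frac{x_c^2}{4\mu t}\,\mathcal F(\xi),\qquad
\mathcal F(\xi)=\min_{w\ge0}\left[\frac{w^\gamma}{1+\alpha}+\frac{\alpha\,\xi^2}{\alpha+w}\right]. \tag{8}
$$

*Whenever $|x|/x_c\to\infty$,*

$$
-\ln p_r(x,t)\sim rt\,\mathcal G\!\left(\frac{|x|}{x_s}\right),\qquad
\mathcal G(\eta)=\begin{cases}\left(2+\frac1\alpha\right)\eta^{2\alpha/(2\alpha+1)}, & \eta\le1,\\[1mm] 1+\left(1+\frac1\alpha\right)\eta^{2\gamma}, & \eta\ge1.\end{cases} \tag{9}
$$

*One has $\mathcal F(\xi)=\xi^2$ for $\xi\le1$ and $\mathcal F(\xi)<\xi^2$ for $\xi>1$. At $\xi=1$, $\mathcal F'$ jumps from $2$ to $2\gamma$. At $\eta=1$, $\mathcal G'$ is continuous and $\mathcal G''$ jumps.*

Finally, let $\Psi^{[\ell]}(q)=\sum_{j=1}^\ell\kappa_j\,q^{2j}r^{1-j}$ be the truncated free cumulant series. For small $y$, let $I^{[\ell]}(y)=qy-\Psi^{[\ell]}(q)$, where $q$ is the root near zero of $\partial_q\Psi^{[\ell]}(q)=y$.

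**Result 4.** *Assume (6), and fix an integer $\ell>\alpha$ and a number $0<\xi<1$. As $t\to\infty$, uniformly for $1\le|x|\le\xi x_c$,*

$$
p_r(x,t)=\frac{1+o(1)}{\sqrt{4\pi\mu t}}\;e^{-tI^{[\ell]}(x/t)}. \tag{10}
$$

*At $|x|=\xi x_c$ with $\xi>1$, Eq. (10) fails for every $\ell$, already at leading order in the exponent.*

*Conditioning on the fastest run.* Combining a truncation with an exponential bound is a classical idea. For sums of arbitrary independent, identically distributed variables, Hahn and Klass [7] used it to find the logarithm of the tail within a factor of two. Here we truncate at the largest diffusivity actually drawn. The exponential duration of that run smooths the distribution enough for the exponential bound to be sharp.

Let $T=rt$. Write the successive diffusivities as $M_{U_i}$, with $U_i$ independent and uniform on $(0,1)$, and let $U$ be the largest $U_i$ used in $[0,t]$. This selects one run even when $W$ has atoms. Let $\bar D=t^{-1}\int_0^tD(s)\,ds$.

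The number $n$ of switches is Poisson with mean $T$. Given $n$, the fractions of time spent in the runs are distributed as $E_i/(E_0+\dots+E_n)$, with $E_i$ independent unit exponentials. By exchangeability we may label the selected run by $0$, at the price of a factor $n+1$. The joint law of $(U,\bar D)$ is therefore $du\,\rho_u(dz)$, with

$$
\rho_u(dz)=\sum_{n\ge0}c_n\,\mathrm{Prob}\!\left(\frac{ME_0+\sum_{i=1}^nD_iE_i}{E_0+\dots+E_n}\in dz\right),\qquad c_n=e^{-T}(n+1)\frac{(Tu)^n}{n!}. \tag{11}
$$

Here $M=M_u$, and the $D_i$ are independent with law $W_u$. Given the history of $D$, the position is Gaussian with variance $2t\bar D$. Hence

$$
p_r(x,t)=\int_0^1du\,p_r(x,u,t),\qquad p_r(x,u,t)=\int\rho_u(dz)\,\frac{e^{-x^2/(4tz)}}{\sqrt{4\pi tz}}. \tag{12}
$$

Fix $0<z<M$ and put $h=M-z$. Clearing the denominator in Eq. (11), a standard device for Dirichlet averages [8], gives

$$
H_u(z):=\rho_u\big((z,\infty)\big)=\sum_{n\ge0}c_n\,\mathrm{Prob}(hE_0+Y_n>0),\qquad Y_n=\sum_{i=1}^n(D_i-z)E_i. \tag{13}
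$$

For $0<k<1/h$, define

$$
m(k)=\int_0^u\frac{dv}{1-k(M_v-z)},\qquad
e^{\Omega(k)}=\frac{1+Tm(k)}{k(1-kh)}\;e^{T[m(k)-1]}. \tag{14}
$$

In Appendix A we show that $\Omega$ has a unique minimum $k_*$, and that the saddle-point approximation is always correct up to absolute constants:

$$
\frac1{27}\le H_u(z)\,\sqrt{\Omega''(k_*)}\;e^{-\Omega(k_*)}\le\sqrt3. \tag{15}
$$

We also show there that

$$
\frac1{32}\,e^{-tK_u(z)}\le H_u(z)\le(1+T)\,e^{-tK_u(z)},\qquad K_u(z)=r\Big[1-\inf_km(k)\Big]. \tag{16}
$$

The $R$-transform enters because $m(k)=(\zeta-z)g_u(\zeta)$ at $\zeta=z+1/k$. This leads to

$$
I_u(y)=\inf_{0<z<M}\left[K_u(z)+\frac{y^2}{4z}\right], \tag{17}
$$

a truncated version of the contraction formula of Ref. [4], which we prove in Appendix B.

The measure $\rho_u$ is supported on $(0,M]$. Equation (12) thus gives $p_r(x,u,t)\ge H_u(z)\,e^{-x^2/(4tz)}/\sqrt{4\pi Mt}$ for each $z$. Using Eq. (16), optimizing over $z$ and integrating over $u$ proves the lower bound in Eq. (3). The rest of Result 1 is proved in Appendix B.

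Equation (15) also applies to $N$ particles that share the same $D(t)$ but have independent thermal noises, an extension proposed in Ref. [3]. For $x>0$,

$$
\mathrm{Prob}\Big(\max_ix_i(t)>x\Big)=\int_0^1du\int_0^{M_u}H_u(z)\,d\Phi(z),\qquad
\Phi(z)=1-\Big[1-\tfrac12\,\mathrm{erfc}\big(x/\sqrt{4tz}\big)\Big]^N.
$$

Since $\Phi$ is increasing, Eq. (15) determines this probability up to the same absolute constants for all $W$, $x$, $t$ and $N$, including $N=1$.

*The action $S(x,t)$ and its transitions.* Result 2 is proved in Appendix C. We now deduce Result 3 from it. Let $S_0$ be the action (4) with $\chi$ replaced by $\chi_0$. For each $\epsilon>0$, Eq. (6) gives $|\chi-\chi_0|\le\epsilon\chi_0+C$, and so $|S-S_0|\le\epsilon S_0+C$. Therefore $-\ln p_r\sim S_0$ whenever $S_0\gg\ln t$, which holds in both regimes below.

First fix the product $M\tau=\mu tw/\alpha$ and ignore the constraint $\tau\le t$. The sum $\chi_0(M)+r\tau$ is smallest when $r\tau=\alpha\chi_0(M)$, where it equals

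$$
(1+\alpha)\left(\frac{\mu Tw}{\alpha^2D_0}\right)^\gamma=\frac{x_c^2}{4\mu t}\,\frac{w^\gamma}{1+\alpha}.
$$

For fixed $\xi$ the optimal $\tau$ is $O(t^\gamma)$, so the constraint is inactive at large $t$. This proves Eq. (8).

Subtracting $\xi^2$ from the bracket in Eq. (8) leaves

$$
\frac w{\alpha+w}\left[\frac{\alpha+w}{\alpha+1}\,w^{\gamma-1}-\xi^2\right].
$$

By the weighted arithmetic-geometric mean inequality, the first term in square brackets is at least $1$, with equality only at $w=1$. It diverges as $w\to0$ and as $w\to\infty$. Hence $w=0$ is optimal for $\xi\le1$, and

$$
S_0(x,t)=\frac{x^2}{4\mu t}\qquad\text{for }|x|\le x_c. \tag{18}
$$

For $\xi>1$ the minimum is below $\xi^2$, and the minimizers tend to $w=1$ as $\xi\downarrow1$. This gives $\mathcal F'(1^+)=2\gamma$.

Next, drop the term $\mu t$ from the denominator in $S_0$, and set $M=D_0(T/\alpha)^{1/\alpha}v$ and $\tau=ts$. With $\eta=|x|/x_s$, we get

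$$
S_0\le T\min_{v>0,\ 0<s\le1}\left[\frac{v^\alpha}\alpha+s+\frac{\eta^2}{vs}\right]=T\,\mathcal G(\eta).
$$

Indeed, the bracket is convex in $(\ln v,\ln s)$. Its minimum lies at $v^\alpha=s=\eta^{2\alpha/(2\alpha+1)}$ for $\eta\le1$, and at $s=1$, $v^{\alpha+1}=\eta^2$ for $\eta\ge1$.

If $t\to\infty$ and $|x|/x_c\to\infty$, then $T\mathcal G(\eta)=o(x^2/t)$. Any nearly optimal pair in $S_0$ must then have $M\tau/t\to\infty$. Dropping $\mu t$ therefore changes $S_0$ only by a factor $1+o(1)$, which proves Eq. (9). At $\eta=1$ both branches have slope $2$, and $\mathcal G''$ jumps from $-2/(2\alpha+1)$ to $2(\alpha-1)/(\alpha+1)$.

The minimizers explain the two transitions. At $x_c$, a run with $M\propto t^{1-\gamma}$ and $\tau\propto t^\gamma$ appears discontinuously. It occupies a vanishing fraction of the time, yet it multiplies the variance by $1+1/\alpha$. At $x_s$, it fills the whole interval.

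For example, for $W(D)=e^{-D/D_0}/D_0$ one has $x_c=4\sqrt{D_0t}\,(rt)^{1/4}$ and $x_s=2r\sqrt{D_0}\,t^{3/2}$, and

$$
-\ln p_r(x,t)\sim\begin{cases}3\,\big[rx^2/(4D_0)\big]^{1/3}, & x_c\ll|x|\le x_s,\\[1mm] rt+|x|/\sqrt{D_0t}, & |x|\ge x_s.\end{cases}
$$

The exponential tail familiar from short times survives only beyond $x_s$.

After a change of variables, $\mathcal F$ is Nagaev's rate function for sums of stretched-exponential variables [9], and Eq. (10) is the analogue of his truncated Cramér series. A first-order transition of this type was also found for a run-and-tumble particle with Gaussian velocities [10]. Our proof of Result 4 is in Appendix D.

*Conclusion.* The $R$-transform governs switching diffusion at all times and for all $W$, provided that $W$ is first truncated at the largest diffusivity visited. For the tails (6), this gives the large deviations on all scales and the exact boundary of the region described by free cumulants. As $\alpha\to\infty$, the time exponents of $x_c$ and $x_s$ both tend to one and the order $\ell$ diverges, in agreement with the bounded theory.

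For a power-law edge and fixed $x/t$, the prefactors of Ref. [4] remain more precise than Eq. (3). We have not computed the exact prefactor beyond $x_c$, nor optimized the numerical constants. Our argument relies on exponential run durations, and it would be interesting to know which other switching laws admit a formula like Eq. (3).

---

## End Matter

### Appendix A: The saddle-point estimate

We use three standard facts.

1. For a probability measure on $[-a,b]$, the Cauchy–Stieltjes transform can be written as $(\zeta+a)^{-1}\exp\int_{-a}^b\phi(\beta)\,d\beta/(\zeta-\beta)$, with $0\le\phi\le1$ [11].
2. A log-concave density on the line with variance $\Sigma^2$ is bounded by $1/\Sigma$ [12].
3. For a Poisson process $\mathcal X$ with intensity $\Pi$, the Mecke formula states that $\langle\sum_{X\in\mathcal X}\varphi(X,\mathcal X)\rangle=\int\Pi(dX)\,\langle\varphi(X,\mathcal X+\delta_X)\rangle$, for $\varphi$ nonnegative or integrable [13].

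*Tilting.* Let $G(s)=\sum_nc_n\mathrm{Prob}(hE_0+Y_n>s)$. Since $u^n\langle e^{kY_n}\rangle=m(k)^n$, summing over $n$ gives $\int e^{ks}G(s)\,ds=e^{\Omega(k)}$. Thus $\Omega$ is strictly convex. It diverges at both ends of $(0,1/h)$, so it has a unique minimum $k_*$.

The function $f(s)=e^{k_*s-\Omega(k_*)}G(s)$ is the continuous density of a variable $V$ with mean zero and variance $\sigma^2=\Omega''(k_*)$. Since $H_u(z)=e^{\Omega(k_*)}f(0)$, Eq. (15) is the statement $1/27\le\sigma f(0)\le\sqrt3$.

Put $a=1/k_*$, $b=h/(1-k_*h)$ and $\lambda=Tm(k_*)$. Equation (14) gives

$$
\langle e^{jV}\rangle=\frac1{1+aj}\cdot\frac1{1-bj}\cdot\frac{1+\lambda B(j)}{1+\lambda}\cdot e^{\lambda[B(j)-1]},\qquad B(j)=\frac{m(k_*+j)}{m(k_*)}. \tag{19}
$$

Here $B(j)$ is a probability average of $1/(1-j\beta)$, over the values $\beta=(M_v-z)/[1-k_*(M_v-z)]\in[-a,b]$.

Each of the first three factors in Eq. (19) is also such an average over $[-a,b]$. By fact 1 at $\zeta=1/j$, its logarithm has the form

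$$
\int_{-a}^b\left(\frac1{1-j\beta}-1\right)\frac{\phi(\beta)-\mathbf 1_{\beta<0}}\beta\,d\beta,
$$

and the weight $(\phi-\mathbf 1_{\beta<0})/\beta$ is nonnegative. The fourth factor is compound Poisson.

It follows that $V$ has the law of $\sum_i\beta_iE_i$. The $\beta_i$ form a Poisson process on $[-a,b]\setminus\{0\}$, whose intensity $\Pi$ satisfies $\int|\beta|\,d\Pi<\infty$ and $\sigma^2=2\int\beta^2d\Pi$.

The product $\sigma f(0)$ is scale invariant, so to bound it we may take $\max(a,b)=1$. Separating the larger of the two exponentials in Eq. (19) gives $V=\pm E+V_1$. Here $V_1$ is an independent Poisson sum of the same kind, with intensity $\Pi_1$ on $[-1,1]$.

*Upper bound.* Let $Q=\sum\beta_i^2$, summed over the points of $V_1$, so that $\sigma^2=1+2\langle Q\rangle$. Given these points, $V$ is a sum of independent signed exponentials. It is therefore log-concave, with variance $1+Q$. Fact 2 and Jensen's inequality give $f(s)^2\le\langle(1+Q)^{-1}\rangle$. Fact 3 gives

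$$
1\ge\Big\langle\sum_i\frac{\beta_i^2}Q\Big\rangle=\int\Pi_1(d\beta)\Big\langle\frac{\beta^2}{\beta^2+Q}\Big\rangle\ge\langle Q\rangle\Big\langle\frac1{1+Q}\Big\rangle.
$$

Hence $\sigma f(s)\le\sqrt3$ for all $s$.

*Lower bound.* Using $|\beta|\le1$ and then $e^{-s}\le1/(1+s)$,

$$
|\langle e^{i\omega V}\rangle|^2=\frac1{1+\omega^2}\exp\left[-2\int\frac{\beta^2\omega^2\,d\Pi_1}{1+\beta^2\omega^2}\right]\le\frac1{1+\sigma^2\omega^2}.
$$

Since $V$ is centered, its positive part satisfies

$$
\langle V_+\rangle=\frac1\pi\int_0^\infty\frac{1-\langle\cos\omega V\rangle}{\omega^2}\,d\omega\ge\frac1\pi\int_0^\infty\frac{1-(1+\sigma^2\omega^2)^{-1/2}}{\omega^2}\,d\omega=\frac\sigma\pi.
$$

On the other hand, apply fact 3 to the pairs $(\beta_i,E_i)$ and use $\int\beta\,d\Pi=0$. This gives an identity of the type used in Stein's method:

$$
\langle V_+\rangle=\int\Pi(d\beta)\,\big\langle\beta E\,(\mathbf 1_{V+\beta E>0}-\mathbf 1_{V>0})\big\rangle
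=\int\Pi(d\beta)\,\beta^2\int_0^\infty(1+s)\,e^{-s}f(-\beta s)\,ds.
$$

By Eq. (19), $V$ contains the independent summands $bE$ and $-aE'$. Thus $e^{s/b}f(s)$ is nondecreasing and $e^{-s/a}f(s)$ is nonincreasing. In particular, $f(-\beta s)\le e^sf(0)$ for all $\beta\in[-a,b]$ and $s>0$.

We use this bound for $s\le4$, and $f\le\sqrt3/\sigma$ for $s>4$. The result is

$$
\frac\sigma\pi\le\frac{\sigma^2}2\left[12f(0)+\frac{6\sqrt3\,e^{-4}}\sigma\right].
$$

Hence $\sigma f(0)\ge(2/\pi-6\sqrt3e^{-4})/12>1/27$, which completes the proof of Eq. (15).

*Proof of Eq. (16).* In the original units, $e^{\Omega(k_*)}=(a+b)(1+\lambda)e^{\lambda-T}$, and $\lambda-T\ge-tK_u(z)$. Each of the last two factors in Eq. (19) contributes at most $2\lambda\max(a,b)^2$ to the variance, so $\sigma^2\le(a+b)^2(1+4\lambda)$. The lower bound now follows from Eq. (15), since $(1+\lambda)/\sqrt{1+4\lambda}\ge\sqrt3/2$ and $\sqrt3/54>1/32$.

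For the upper bound, note that

$$
\mathrm{Prob}(hE_0+Y_n>0)=\langle\min(1,e^{Y_n/h})\rangle\le\langle e^{kY_n}\rangle.
$$

Thus $H_u(z)\le[1+Tm(k)]\,e^{T[m(k)-1]}$ for every $k$. It remains to take the infimum, using $\inf m\le m(0^+)=u<1$.

### Appendix B: The uniform formula for the density

*Legendre structure.* Put $\psi_u(\theta)=\Psi_u(\sqrt\theta)$ for $\theta\ge0$. Definition (2) is equivalent to

$$
\psi_u(\theta)=\inf\left\{s>\theta M-r:\ r\int_0^u\frac{dv}{r+s-\theta M_v}\le1\right\}. \tag{20}
$$

The admissible pairs $(\theta,s)$ form a convex set, so $\psi_u$ is convex. It is nondecreasing in $\theta$ and in $u$. Moreover, $\psi_u(0)=-r(1-u)$ and $\theta M-r\le\psi_u(\theta)\le\theta M-r(1-u)$. Hence $\psi_u$ is continuous, with slopes in $[0,M]$.

On the first branch of Eq. (2), $\theta=rg_u(\zeta)$ and $\psi_u=\theta\zeta-r$, with $\zeta>M$. There, $\theta z-\psi_u=r[1-(\zeta-z)g_u(\zeta)]$. On the second branch, $\theta z-\psi_u$ decreases with $\theta$. Consequently,

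$$
K_u(z)=\sup_{\theta\ge0}\,[\theta z-\psi_u(\theta)].
$$

Since $q^2z+y^2/(4z)\ge qy$, the right side of Eq. (17) is at least $I_u(y)$.

Conversely, let $y>0$, and let $q>0$ be the maximizer in Eq. (2). Then $z_*=y/(2q)$ is a subgradient of $\psi_u$ at $q^2$. Thus $z_*\le M$, and $K_u(z)\le q^2z_*-\Psi_u(q)$ for $z<z_*$. Letting $z\uparrow z_*$ proves Eq. (17). Negative $y$ follows by symmetry.

From $m(0^+)=u$ and $g_u(\zeta)\ge u/\zeta$ we also have

$$
r(1-u)\le K_u(z)\le r(1-u)+ru\,z/M\le r. \tag{21}
$$

This shows that Eq. (17) holds at $y=0$ too, where both sides equal $r(1-u)$.

*Upper bound in Eq. (3).* Put $s_0=x^2/(4Mt)$, and define $\Delta$ by $tI_u(x/t)=T(1-u)+s_0+\Delta$. Equations (17) and (21) give $s_0\le s_0+\Delta\le\inf_{0<v\le1}(Tv+s_0/v)$. Therefore

$$
0\le\Delta\le\min\big(T,\ 2\sqrt{Ts_0}\big). \tag{22}
$$

Suppose first that $s_0\ge1/[9(1+T)]$. In Eq. (12), use $\sqrt s\,e^{-s}\le\int_s^\infty\sqrt{s'}e^{-s'}ds'$ at $s=x^2/(4tz)$. This gives

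$$
\sqrt{4\pi Mt}\;p_r(x,u,t)\le\int_{s_0}^\infty ds\,\sqrt{s/s_0}\;e^{-s}\,H_u\!\left(\frac{x^2}{4ts}\right).
$$

By Eqs. (17) and (21), $s+tK_u(x^2/(4ts))\ge\max\{tI_u,\ s+T(1-u)\}$. By Eq. (16), the integral is then at most $(1+T)e^{-tI_u}J$, where

$$
J=\int_0^\infty\sqrt{1+w/s_0}\;e^{-(w-\Delta)_+}\,dw\le\Delta\sqrt{1+\frac\Delta{2s_0}}+\sqrt{1+\frac{\Delta+1}{s_0}}.
$$

The last step is Jensen's inequality, applied separately on $w<\Delta$ and $w>\Delta$. Equation (22) now gives $J\le\sqrt3\,T+4\sqrt{1+T}\le4(1+T)$, as required.

Suppose next that $s_0<1/[9(1+T)]$. Then $s_0+\Delta\le7/9$. In Eq. (11) we have $\bar D\ge ME_0/(E_0+\dots+E_n)$, and a beta integral gives

$$
\Big\langle\sqrt{(E_0+\dots+E_n)/E_0}\Big\rangle=4^n\Big/\binom{2n}n\le\sqrt{1+4n}.
$$

The weights $c_n$ have total mass $(1+Tu)e^{-T(1-u)}$. Once they are normalized, the mean of $n$ is at most $2T$. Dropping the exponential in Eq. (12) and using Jensen's inequality, we get

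$$
\sqrt{4\pi Mt}\;p_r(x,u,t)\le(1+T)\sqrt{1+8T}\;e^{7/9}e^{-tI_u}\le4(1+T)^2e^{-tI_u}.
$$

Here we used $\sqrt{1+8T}\le\sqrt3(1+T)$ and $\sqrt3\,e^{7/9}<4$. Integrating over $u$ completes the proof of Eq. (3).

Since $(4Mt)^{-1/2}=\sqrt{s_0}/|x|$ and $s_0\le tI_u$, we have also shown that

$$
p_r(x,u,t)\le4(1+T)^2\sqrt{1+tI_u}\;e^{-tI_u}\qquad(|x|\ge1). \tag{23}
$$

The right side is a decreasing function of $I_u$.

*Optimality of the powers.* Let $D=1+\delta$ with probability $\varepsilon$, and $D=1$ otherwise.

First let $x\to\infty$ at fixed $t$. The ratio of $p_r$ to the Gaussian propagator with diffusivity $1+\delta$ tends to $\mathrm{Prob}(\bar D=1+\delta)=\varepsilon e^{-T(1-\varepsilon)}$. By $K_u\le r$, the same ratio for $\mathcal P$ is at least $\varepsilon e^{-T}$. Thus $\limsup p_r/\mathcal P\le e^{T\varepsilon}$. Since $\varepsilon$ is arbitrary, the lower constant in Eq. (3) cannot grow with $T$.

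Next take $x=2qt$ with $q^2=r/\delta$, and let $\delta\to0$. Let $p_0$ be the Gaussian propagator with unit diffusivity, and $\vartheta$ the fraction of time spent in the fast state. Then

$$
p_r/p_0\to\langle e^{T\vartheta}\rangle=\cosh(T\sqrt\varepsilon)+\sqrt\varepsilon\,\sinh(T\sqrt\varepsilon),
$$

because the tilted two-state generator has eigenvalues $\pm r\sqrt\varepsilon$ and $\langle\vartheta\rangle=\varepsilon$.

Equation (20) gives $\Psi_u(q)=q^2-r(1-u)$ for $u\le1-\varepsilon$, and $\Psi_u(q)\le q^2+r\sqrt\varepsilon$ otherwise. Hence $\mathcal P/p_0\le1/T+\varepsilon e^{T\sqrt\varepsilon}$. For large $T$, the choice $\sqrt\varepsilon=(\ln T)/T$ yields $\liminf p_r/\mathcal P\ge T^2/(2+2\ln^2T)$. The power $2$ therefore cannot be lowered.

*The limit at fixed $y\ne0$.* The function $I_u(y)$ is nonincreasing in $u$. Equations (3) and (23) thus give $-t^{-1}\ln p_r(yt,t)\to\lim_{u\to1}I_u(y)$.

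For bounded $W$, Eq. (20) shows that $\Psi_u$ increases to the function $\Psi$ of Ref. [3]. The convergence is locally uniform by Dini's theorem, and the maximizers in Eq. (2) stay bounded, so $I_u\to I$. For unbounded $W$, Eq. (22) gives

$$
I_u(y)\le r(1-u)+\frac{y^2}{4M_u}+|y|\sqrt{\frac r{M_u}}\longrightarrow0.
$$

### Appendix C: The single-run action for unbounded $W(D)$

Fix $0<\epsilon\le1/2$. Positive constants $c$ and $C$ may depend on $\epsilon$, $W$ and $r$. Define the nonincreasing function

$$
L(M)=\min_{0\le\tau\le t}\left[r\tau+\frac{x^2}{4(\mu t+M\tau)}\right],
$$

so that $S=\inf_M[\chi(M)+L(M)]$. We first show that there is $u_0<1$, independent of $x$ and $t$, such that

$$
\frac{L(M_u)}{1+\epsilon}\le tI_u(x/t)\le T(1-u)+(1+\epsilon)L(M_u)\qquad(u\ge u_0). \tag{24}
$$

For the left inequality, take $\zeta=(1+\epsilon)M_u$ and write

$$
\zeta g_u(\zeta)=u+\frac1\zeta\int_0^u\frac{M_v\,dv}{1-M_v/\zeta}.
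$$

The integrand is at most $(1+1/\epsilon)M_v$, and $\zeta\to\infty$ as $u\to1$. By dominated convergence, the integral is at most $(1+\epsilon)\mu$ for $u$ close to $1$. Then $(\zeta-z)g_u(\zeta)\le1-[z-(1+\epsilon)\mu]/\zeta$, and so

$$
z\le(1+\epsilon)\big[\mu+M_uK_u(z)/r\big].
$$

Inserting this in Eq. (17), with $\tau=tK_u(z)/r\in[0,t]$, proves the left inequality.

For the right inequality, let $\mu_u$ be the mean of $W_u$. Jensen's inequality gives $g_u(\zeta)\ge u/(\zeta-\mu_u)$. Hence, for $z\ge\mu_u$,

$$
K_u(z)\le r(1-u)+r\,\frac{z-\mu_u}{M_u-\mu_u}.
$$

Choose $z=\mu_u+(M_u-\mu_u)\tau/t$ in Eq. (17), with $\tau=t$ understood as a limit. Since $\mu_u\to\mu$ and $M_u\to\infty$, Eq. (24) follows.

We also use two properties of quantiles. First, $\chi(M_u)\le-\ln(1-u)$. Second, $1-u<e^{-\chi(M)}$ implies $M_u\ge M$.

*Upper bound on $p_r$.* Equation (23) gives $p_r(x,u,t)\le Ct^2e^{-tI_u/(1+\epsilon)}$. Put $\epsilon_1=(1+\epsilon)^{-2}$. For $u\ge u_0$, Eq. (24) and the first property give

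$$
p_r(x,u,t)\le Ct^2\,(1-u)^{-\epsilon_1}\,e^{-\epsilon_1[\chi(M_u)+L(M_u)]}. \tag{25}
$$

For $u<u_0$ the bound at $u_0$ applies, because $I_u\ge I_{u_0}$. Since $\epsilon_1<1$, integrating over $u$ yields $p_r\le Ct^2e^{-\epsilon_1S}$.

*Lower bound on $p_r$.* Choose $M$ with $\chi(M)+L(M)\le S+1$, and put $\delta=(1-u_0)e^{-\chi(M)}/(1+T)$. Restrict the integral in Eq. (3) to $\delta/2<1-u<\delta$.

In this range $M_u\ge M$, so Eq. (24) gives $tI_u\le1+(1+\epsilon)L(M)$. Markov's inequality gives $(1-u)M_u^j\le\langle D^j\rangle$ for every $j$, whence $\sqrt{M_u}\le C\delta^{-\epsilon}$. Therefore

$$
p_r\ge c\,t^{-1/2}\,\delta^{1+\epsilon}e^{-(1+\epsilon)L(M)}\ge c\,t^{-2}e^{-(1+\epsilon)S}.
$$

After renaming $\epsilon$, the two bounds give Eq. (5).

### Appendix D: The range of the free cumulant expansion

By symmetry take $x>0$. Let $q$ be the root defining $I^{[\ell]}(x/t)$. Put $\theta=q^2$ and $\psi^{[\ell]}(\theta)=\sum_{j\le\ell}\kappa_j\theta^jr^{1-j}$. For $x\le x_c$ we have $\theta=O(t^{-1/(1+\alpha)})$, so $\ell>\alpha$ implies $t\theta^{\ell+1}\to0$.

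For every $\ell\ge1$ and $x=O(x_c)$, we also have

$$
tI^{[\ell]}(x/t)=\frac{x^2}{4\mu t}+o(t^\gamma). \tag{26}
$$

Comparison with Eq. (8) proves that Eq. (10) fails for $\xi>1$. From now on $\xi<1$, and all estimates are uniform for $1\le x\le\xi x_c$.

*Expansion of the root.* For small real $\theta'$ and $s$, with $|\theta'|M_u\le r/2$, a finite geometric expansion gives

$$
r\int_0^u\frac{dv}{r+s-\theta'M_v}=r\sum_{j=0}^\ell\frac{\langle D^j\rangle\,\theta'^{\,j}}{(r+s)^{j+1}}+O\big(|\theta'|^{\ell+1}+1-u\big).
$$

To extend the moments from $(0,u)$ to $(0,1)$, we used $|\theta'M_v|^j\le1+|\theta'M_v|^{\ell+1}$.

Free cumulants are defined by formal inversion of the moment series. Hence the sum on the right, including its factor $r$, equals $1+O(|\theta'|^{\ell+1})$ at $s=\psi^{[\ell]}(\theta')$. Its derivative in $s$ is close to $-1/r$. For $u$ near $1$, the left side therefore equals $1$ at

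$$
s=\psi_u(\theta')=\psi^{[\ell]}(\theta')+O\big(|\theta'|^{\ell+1}+1-u\big). \tag{27}
$$

This also defines $\psi_u$ for small negative $\theta'$. We now set $u_t=1-t^{-4}$ and split the integral over $u$ in Eq. (12) into three parts.

*The part $u>u_t$ with $\theta M_u\le r/2$.* By Eq. (27), $tI_u\ge qx-t\psi_u(\theta)=tI^{[\ell]}+o(1)$. By Eq. (23), this part is $O(t^{-4}\,t^{5/2})\,e^{-tI^{[\ell]}}$, which is negligible in Eq. (10).

*The part $u>u_t$ with $\theta M_u>r/2$.* Apply Eq. (18) at $x/\xi$ and multiply by $\xi^2<1$. This gives $\xi^2\chi_0(M)+L(M)\ge x^2/(4\mu t)$ for every $M$. Here $M_u\ge c\,t^{1/(1+\alpha)}$, so Eq. (6) implies, for large $t$,

$$
\chi(M_u)+L(M_u)\ge\frac{x^2}{4\mu t}+c'\,t^\gamma
$$

with a fixed $c'>0$. Since $x^2/t=O(t^\gamma)$, Eq. (25) with small enough $\epsilon$, together with Eq. (26), shows that this part is also negligible.

*The part $u\le u_t$.* The event $U\le u_t$ has probability $u_te^{-T(1-u_t)}\to1$. Conditioned on it, $D(\cdot)$ is a switching process with law $W_{u_t}$ and rate $ru_t$. Its values are bounded by $M_{u_t}=O((\ln t)^{1/\alpha})$.

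Let $\Lambda(s)=\int_0^sD(s')\,ds'$. By the equation defining $\psi_{u_t}$, the process

$$
\frac{r\,e^{\theta'\Lambda(s)-s[\psi_{u_t}(\theta')+r(1-u_t)]}}{r+\psi_{u_t}(\theta')-\theta'D(s)},\qquad0\le s\le t,
$$

is a martingale. For $\theta'=\theta$ and $\theta'=\theta\pm t^{-1/2}$, its denominator is $r+o(1)$ uniformly. Writing $\Lambda=\Lambda(t)$ and using Eq. (27), we obtain

$$
\big\langle e^{\theta'\Lambda}\,\mathbf 1_{U\le u_t}\big\rangle=\exp\left[t\psi^{[\ell]}(\theta')+O(t|\theta'|^{\ell+1})+o(1)\right]. \tag{28}
$$

Let $\langle\cdot\rangle_*$ be the normalized average with weight $e^{\theta\Lambda}\mathbf 1_{U\le u_t}$. Put $\Lambda_*=x/(2q)=t\,\partial_\theta\psi^{[\ell]}(\theta)\sim\mu t$. Equation (28) at $\theta'=\theta\pm t^{-1/2}$ gives

$$
\big\langle e^{|\Lambda-\Lambda_*|/\sqrt t}\big\rangle_*=O(1). \tag{29}
$$

Completing the square in the Gaussian propagator, and using Eq. (28) at $\theta'=\theta$, we get

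$$
\int_0^{u_t}p_r(x,u,t)\,du=(1+o(1))\,e^{-tI^{[\ell]}(x/t)}\left\langle\frac{e^{-\theta(\Lambda-\Lambda_*)^2/\Lambda}}{\sqrt{4\pi\Lambda}}\right\rangle_*.
$$

Since $\theta\to0$, Eq. (29) and bounded convergence show that the region $\Lambda\ge\Lambda_*/2$ contributes $(1+o(1))/\sqrt{4\pi\mu t}$ to the last average.

On the region $\Lambda<\Lambda_*/2$, the integrand is at most $e^{-x^2/(16\Lambda)}/\sqrt{4\pi\Lambda}\le1$, because $x\ge1$. By Eq. (29), this region has probability $O(e^{-c\sqrt t})$. This completes the proof of Eq. (10).
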